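\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Nm}{Nm}

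\title{A sharp non-archimedean definable Chow theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oswal showed that over a second countable, algebraically closed non-archimedean field, closed analytic subsets of algebraic varieties are algebraic once they are definable in a tame structure. We determine exactly which structures have this property, over every complete non-trivially valued non-archimedean field: the definable Chow theorem holds for all varieties if and only if it holds for the affine line. The same condition implies that definable coherent subsheaves of algebraic sheaves are algebraic, and it yields a definable Remmert--Stein theorem.
\end{abstract}

\section{Introduction}

In complex geometry, definability in an o-minimal structure can replace properness in algebraization theorems. Peterzil and Starchenko \cite{PS1,PS2} showed this for Chow's theorem, and Bakker, Brunebarbe and Tsimerman \cite{BBT} extended their result to coherent subsheaves. Oswal \cite{Osw} carried the theorem of Peterzil and Starchenko over to rigid geometry. His ground field is algebraically closed and, except in the subanalytic case, second countable. His structures are \emph{tame}: the definable subsets of the unit disk are the Boolean combinations of disks, and those of the value group are the finite unions of points and intervals.

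How much of this is needed? There is one obvious obstruction to a definable Chow theorem: the structure might define the zero set of a transcendental entire function of one variable. We show that there is no other.

Let $K$ be any field that is complete for a non-trivial non-archimedean absolute value, and let $\Kb$ be its algebraic closure. By a \emph{structure} we mean an expansion of the valued field $\Kb$. We call it \emph{weakly tame} if every definable, $\mathrm{Aut}(\Kb/K)$-stable subset of $\Kb$ that has only finitely many points in each disk is finite. Tame, $C$-minimal and Hensel minimal structures are weakly tame. Unlike a tame structure, a weakly tame one may define every subset of the value group (Example~\ref{ex:structures}).

Our first result does not mention definability. It says that linear sections over $K$ detect transcendence, even when the residue field is finite.

\begin{theorem*}[Linear sections, Theorem~\ref{thm:sections}]
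Let $X\subseteq \A^{n,\an}_K$ be a closed analytic subset of pure dimension $d$ that is not algebraic. Then a dense set of $K$-rational affine subspaces of codimension $d$ meet $X$ in an infinite set of dimension zero.
\end{theorem*}

The proof is local at infinity, so it also gives an extension theorem on rigid spaces that need not be algebraic. A coherent subsheaf is called definable if its jets of each finite order form a definable set (Definition~\ref{def:jets}).

\begin{theorem*}[A definable Remmert--Stein theorem, Theorem~\ref{thm:RS}]
Fix a weakly tame structure containing the restricted analytic functions. Let $M$ be a rigid space over $K$ without boundary, $Y\subseteq M$ a closed analytic subset, and $\F$ a coherent sheaf on $M$. Then every locally definable closed analytic subset of $M\setminus Y$, and every locally definable coherent subsheaf of $\F|_{M\setminus Y}$, extends to $M$.
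\end{theorem*}

The space $M$ may be arbitrary if the residue field is uncountable, or if the structure has uniform finiteness, as the subanalytic one does. We do not know whether a boundary can be allowed in the remaining cases. This question does not arise for algebraic varieties, where we obtain a complete answer.

\begin{theorem*}[The sharp definable Chow theorem, Theorem~\ref{thm:main}]
For a structure on $\Kb$ the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item The structure is weakly tame.
\item For every scheme $V$ of finite type over $K$, every definable closed analytic subset of $V^\an$ is algebraic.
\item For every such $V$ and every coherent sheaf $\F$ on $V$, every definable coherent subsheaf of $\F^\an$ is algebraic.
\end{enumerate}
\end{theorem*}

Thus both hypotheses on the field in \cite{Osw} are removed, tameness is replaced by a necessary and sufficient condition, and non-reduced subspaces are included.

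Oswal's proof rests on the inequality $\dim(\mathrm{cl}(X)\setminus X)<\dim X$ for definable sets. We use no definable dimension theory. Our strategy is closer to that of Brosnan \cite{Bro}, who deduces the complex theorem from the volume criterion of Bishop and Stoll. Proposition~\ref{prop:bishop} plays the part of Bishop's extension theorem \cite{Bis}, and Proposition~\ref{prop:curve} is modelled on the averaging over hyperplane sections in Molzon--Shiffman--Sibony \cite{MSS}.

Three other non-archimedean results are related to ours. L\"utkebohmert \cite{Lut} proved the Remmert--Stein theorem, in which the set to be extended has larger dimension than $Y$. Mikami \cite{Mik} proved that an irreducible closed analytic subvariety of a torus is algebraic if its tropicalization is a finite union of polyhedra. Ducros \cite{Duc} proved that a function on a Zariski open subset of a reduced space extends meromorphically if its zero set extends.

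\subsection*{Outline of the paper}
Section~\ref{sec:ext} is purely analytic and contains extension criteria for analytic sets and coherent subsheaves. In Section~\ref{sec:tame} we verify these criteria for definable objects on a punctured polydisk. Section~\ref{sec:chow} deduces the three theorems above and ends with two examples showing their limits.

\section{Linear sections and an extension theorem}\label{sec:ext}

\subsection*{Notations and conventions}
We write $F^\circ$ and $\widetilde F$ for the valuation ring and residue field of a valued field $F$, and $T_n(F)$ for the Tate algebra. Fix $\varpi\in K$ with $0<|\varpi|<1$. The letters $R,\rho,\epsilon,\delta$ denote integer powers of $|\varpi|$. Let $\Delta_R=\Delta_R^n$ be the closed polydisk of radius $R$ with coordinates $z_1,\dots,z_n$. Put $t=z_n$ and $\Delta_R^*=\Delta_R\setminus\{t=0\}$. For $X\subseteq\Delta_R$ put
\[
X[\epsilon,\rho]=X\cap\{\epsilon\le|t|\le\rho\}.
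\]
Closed analytic subsets carry their reduced structure, and the empty set counts as pure of every dimension. We refer to \cite{Con} for irreducible components, the behaviour of dimension under field extension, and the excellence of affinoid algebras.

Fix a complete algebraically closed extension $L$ of $\Kb$ with $\#\widetilde L>\#K$. One is obtained by adjoining enough variables with the Gauss norm and taking the completed algebraic closure. A \emph{form} is a polynomial $\ell=\sum_{i=0}^n a_iz_i$ with $z_0=1$ and $a_i\in L^\circ$. A property holds for a \emph{general} form if it holds whenever the reduction $\widetilde\ell\in\widetilde L^{n+1}$ avoids a certain proper Zariski closed subset. It holds for a \emph{very general} form if it holds whenever $\widetilde\ell$ avoids a certain union of at most $\#K$ such subsets. Very general forms exist, since these subsets are all defined over a subfield over which $\widetilde L$ has infinite transcendence degree.

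For a Berkovich point $\eta$ of affine $n$-space over $L$ put $\|\eta\|=\max_{0\le i\le n}|z_i(\eta)|\ge1$. Then
\begin{equation}\label{eq:general}
|\ell(\eta)|\le\|\eta\|\quad\text{for every form $\ell$, with equality for general $\ell$.}
\end{equation}
Indeed, strict inequality is a non-trivial linear condition on $\widetilde\ell$.

Let $X$ be a closed analytic subset of pure dimension $d\ge1$ of $\Delta_R^*$ or of affine space over $L$. Exhaust $X$ by countably many affinoids and pick a point on each of their irreducible components. If $\ell$ vanishes at none of these points, then $X\cap\{\ell=0\}$ has pure dimension $d-1$, and we say that $\ell$ \emph{cuts $X$ properly}. By \eqref{eq:general} this follows from countably many general conditions, and from finitely many if $X$ is replaced by an affinoid.

For a reduced $L$-affinoid $Z=\Sp A$ of pure dimension $d$, with reduction $\widetilde Z=\Spec(A^\circ/A^{\circ\circ})$, we use the following standard facts.
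\begin{enumerate}[label=(A\arabic*)]
\item The map $Z\to\widetilde Z(\widetilde L)$ is onto. A morphism of affinoids is finite if and only if its reduction is finite \cite[7.1.5/4, 6.3.5/1]{BGR}.
\item The scheme $\widetilde Z$ has pure dimension $d$ (apply \cite[3.8.1/7]{BGR} to a Noether normalization). Each of its generic points is the reduction of exactly one Berkovich point. These finitely many points form the Shilov boundary $\Gamma(Z)$, and $|f|_{\sup}=\max_{\eta\in\Gamma(Z)}|f(\eta)|$ for $f\in A$ \cite[2.4.4]{Ber}.
\end{enumerate}

\subsection{The extension criterion}

Let $Y$ be a closed analytic subset of a rigid space $M$, and let $\F$ be coherent on $M$. A coherent subsheaf $\G\subseteq\F|_{M\setminus Y}$ \emph{extends} to $M$ if it is the restriction of a coherent subsheaf of $\F$. A closed analytic subset of $M\setminus Y$ \emph{extends} if it is the restriction of a closed analytic subset of $M$. Equivalently, its radical ideal sheaf extends.

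\begin{lemma}\label{lem:local}
The property of extending can be checked on an admissible covering of $M$. If $Y=Y_1\cap\dots\cap Y_s$ with $Y_j$ closed analytic, and each $\G|_{M\setminus Y_j}$ extends to $M$, then $\G$ extends to $M$.
\end{lemma}
\begin{proof}
Let $\overline\G\subseteq\F$ be the sheaf of sections that lie in $\G$ away from $Y$. It restricts to $\G$. If $\G'$ is a coherent extension of $\G$, then $\overline\G/\G'$ is the subsheaf of $\F/\G'$ locally killed by a power of the ideal of $Y$, which is coherent. So $\G$ extends if and only if $\overline\G$ is coherent, and this is a local condition. For the second assertion, $\overline\G$ is the intersection of the corresponding sheaves for the $Y_j$.
\end{proof}

\begin{definition}
Let $\ell_0$ be a form with coefficients in $K^\circ$ and let $0\ne b\in K^\circ$. The \emph{Cantor measure} $\mu_{\ell_0,b}$ is the law of the random form
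\[
\ell_0+b\sum_{i=0}^n\alpha_iz_i,\qquad \alpha_i=\sum_{j\ge0}s_{ij}\varpi^j,
\]
where the $s_{ij}$ are independent and uniform in $\{0,1\}$. Its \emph{defect} is $\log|b\varpi|^{-1}$. Its support is a compact set of $K$-rational forms.
\end{definition}

\begin{lemma}\label{lem:cantor}
If $\mu$ is a Cantor measure of defect at most $\kappa$, then for every Berkovich point $\eta$
\[
\int\log\frac{\|\eta\|}{|\ell(\eta)|}\,d\mu(\ell)\le\kappa .
\]
In particular, $\mu$-almost every form cuts a given $X$ properly.
\end{lemma}
\begin{proof}
Choose $i$ with $|z_i(\eta)|=\|\eta\|$ and fix all the coefficients except $\alpha_i$. Then $|\ell(\eta)|/\|\eta\|=|b|\,|\alpha_i-w|$ for a fixed $w$ in the completed residue field of $\eta$. The inequality $|\alpha_i-w|<|\varpi|^k$ determines $s_{i0},\dots,s_{ik}$, so it has probability at most $2^{-k-1}$. The mean of $\log^+|\alpha_i-w|^{-1}$ is therefore at most $\sum_{k\ge0}2^{-k-1}\log|\varpi|^{-1}=\log|\varpi|^{-1}$. This proves the inequality. It follows that almost no form vanishes at a given point, which gives the last assertion.
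\end{proof}

We say that $X$, of pure dimension $d$, \emph{has finite sections} for $\mu_1,\dots,\mu_d$ if for $\mu_1$-almost every $\ell_1$, \dots, for $\mu_d$-almost every $\ell_d$, the set $X\cap\{\ell_1=\dots=\ell_d=0\}$ is finite. The quantifiers are iterated in this order. For $d=0$ the condition says that $X$ is finite.

\begin{theorem}\label{thm:criterion}
Given $d\ge0$ and $\kappa>0$, there is $R=R(d,\kappa)\ge1$, independent of $n$, with the following property. Let $X\subseteq\Delta_R^*$ be a closed analytic subset over $K$ of pure dimension $d$. If $X$ has finite sections for some Cantor measures of defect at most $\kappa$, then $X\cap\Delta_1^*$ extends to $\Delta_1$.
\end{theorem}

\subsection*{Outline of the proof}
\begin{description}[font=\normalfont\itshape]
\item[Step 1:] For a curve, Rouch\'e's theorem compares a product of many random forms with a power of one very general form. The very general section is then finite.
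\item[Step 2:] By induction on $d$, the reduction of the part of $X$ near $t=0$ has dimension less than $d$.
\item[Step 3:] This makes $X$ finite over a punctured polydisk near $t=0$. The resulting equations for $X$ have bounded coefficients, so they extend.
\item[Step 4:] The first three steps take place over $L$. We then descend to $K$.
\end{description}

\subsection{Counting zeroes on curves}

In this subsection and the next, all spaces are over $L$. For a function $f$ on a reduced space $Z$ of pure dimension one put
\[
\nu_Z(f)=\sum_{x\in Z}\dim_L\Ok_{Z,x}/(f).
\]
This is finite exactly when $f$ has finitely many zeroes, and $\nu_Z(fg)=\nu_Z(f)+\nu_Z(g)$.

\begin{lemma}[Rouch\'e's theorem]\label{lem:rouche}
Let $Z=\Sp A$ be reduced of pure dimension one. If $f,g\in A$ satisfy $|g|<|f|$ on $\Gamma(Z)$, then $\nu_Z(f+g)=\nu_Z(f)<\infty$.
\end{lemma}
\begin{proof}
Choose a Noether normalization $T=T_1(L)\to A$. Then $A$ is torsion-free, hence free, over the principal ideal domain $T$. By (A2), every extension of the Gauss norm to a factor of $A\otimes_T\Frac T$ lies in $\Gamma(Z)$. So $f$ is invertible in this algebra, and all eigenvalues of $g/f$ have absolute value less than $1$. Hence $|\Nm(f+g)-\Nm(f)|<|\Nm(f)|$ in the Gauss norm. By Weierstrass preparation the two norms have the same finite number of zeroes. Finally, $\dim_LA/hA=\dim_LT/\Nm(h)T$ for $h\in A$, by the theory of elementary divisors.
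\end{proof}

\begin{proposition}\label{prop:curve}
Let $\mu$ be a Cantor measure of defect at most $\kappa$, and let $R'\ge1$ and $R>e^{6\kappa}R'^2$. Let $Z\subseteq\Delta_R^*$ be closed analytic of pure dimension one, with finite sections for $\mu$. Then $Z\cap\Delta_{R'}\cap\{\lambda=0\}$ is finite for a very general form $\lambda$.
\end{proposition}
\begin{proof}
Let $E_N$ be the set of $\ell$ in the support of $\mu$ with $\nu_Z(\ell)\le N$. The closures $\overline{E}_N$ increase to a set of full measure, so we may fix $N$ with $\mu(\overline E_N)>1/2$. Put $Z'_\delta=(Z\cap\Delta_{R'})[\delta,R']$. By \eqref{eq:general}, a very general $\lambda$ satisfies $|\lambda(\eta)|=\|\eta\|$ for all $\delta$ and all $\eta\in\Gamma(Z'_\delta)$. For such $\lambda$ we prove that $\nu_{Z'_\delta}(\lambda)\le3N$ for every $\delta\le1$, which suffices.

Fix $\delta$ and write $Z'=Z'_\delta$. Choose in turn $c\in L$, an integer $q\ge1$, and $\epsilon\le\delta$ such that
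\[
R'^2<|c|<e^{-6\kappa}R,\qquad |c|^q\delta>R'^{2q},\qquad |c|^q\epsilon<e^{-6\kappa q}.
\]
Put $Z''=Z[\epsilon,R]$, which contains $Z'$ as an affinoid subdomain. Every $\eta\in\Gamma(Z'')$ satisfies
\begin{equation}\label{eq:boundary}
\|\eta\|=R\quad\text{or}\quad|t(\eta)|=\epsilon .
\end{equation}
Indeed, after rescaling by constants of absolute values $R^{-1}$ and $\epsilon$, the functions $z_1,\dots,z_n$ and $1/t$ give a closed immersion of $Z''$ into a unit polydisk. Its reduction is finite by (A1), so it maps no component of the reduction of $Z''$ to the origin.

For each of the finitely many $\eta\in\Gamma(Z'')$, the function $\ell\mapsto\log(\|\eta\|/|\ell(\eta)|)$ is continuous with values in $[0,\infty]$. By Lemma~\ref{lem:cantor}, its mean for $\mu$ conditioned on $\overline E_N$ is less than $2\kappa$. By the law of large numbers, for some $m\ge1$ there are $\ell_1,\dots,\ell_{3qm}\in\overline E_N$ on which each of these functions has average less than $2\kappa$. By continuity we may take the $\ell_i$ in $E_N$. Set
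\[
f=\ell_1\cdots\ell_{3qm},\qquad g=(c^q\lambda^qt)^m .
\]
Then $\nu_Z(f)\le3qmN$.

Let $\eta\in\Gamma(Z'')$. We have $|f(\eta)|^{1/m}>e^{-6\kappa q}\|\eta\|^{3q}$. In the first case of \eqref{eq:boundary},
\[
|g(\eta)|^{1/m}\le|c|^qR^{2q}<e^{-6\kappa q}R^{3q}.
\]
In the second,
\[
|g(\eta)|^{1/m}\le|c|^q\epsilon\|\eta\|^q<e^{-6\kappa q}\|\eta\|^{3q}.
\]
So $|g|<|f|$ on $\Gamma(Z'')$. For $\eta\in\Gamma(Z')$ the inequality is reversed:
\[
|g(\eta)|^{1/m}\ge|c|^q\delta\|\eta\|^q>R'^{2q}\|\eta\|^q\ge\|\eta\|^{3q}\ge|f(\eta)|^{1/m}.
\]
Since $t$ is a unit, two applications of Lemma~\ref{lem:rouche} give
\[
qm\,\nu_{Z'}(\lambda)=\nu_{Z'}(g)=\nu_{Z'}(f+g)\le\nu_{Z''}(f+g)=\nu_{Z''}(f)\le3qmN.\qedhere
\]
\end{proof}

\subsection{Moderate analytic sets}

Let $Z\subseteq\Delta_1[\epsilon,\rho]$ be closed analytic of pure dimension $d$. Let $\red(Z)\subseteq\widetilde L^n$ be the set obtained by reducing the coordinates of its points. By (A1) it is the image of $\widetilde Z(\widetilde L)$, so it is constructible of dimension at most $d$.

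\begin{definition}
We call $Z$ \emph{full} if $\red(Z)$ is non-empty of dimension $d$. A closed analytic subset $X\subseteq\Delta_1^*$ of pure dimension $d$ is \emph{moderate} if there is $\rho\le1$ such that no $X[\epsilon,\rho]$ is full.
\end{definition}

Thus $X$ fails to be moderate exactly when it has an infinite sequence of full pieces $X[\epsilon_i,\rho_i]$ with $\rho_{i+1}<\epsilon_i$. In dimension zero, moderate means finite.

\begin{lemma}\label{lem:slice}
If $Z$ is full of dimension $d\ge1$, then for general $\lambda$ the set $Z'=Z\cap\{\lambda=0\}$ is pure of dimension $d-1$ and full.
\end{lemma}
\begin{proof}
A general $\lambda$ cuts $Z$ properly and has absolute value $1$ on $\Gamma(Z)$, and $\red(Z)\cap\{\widetilde\lambda=0\}$ is non-empty of dimension $d-1$. It suffices to show that this last set lies in the Zariski closure of $\red(Z')$.

Let $h\in L^\circ[z]$ be a polynomial whose reduction vanishes on $\red(Z')$. By the maximum principle, $h$ is topologically nilpotent in $\Ok(Z)/(\lambda)$. So $h^m=\lambda a+b$ for some $m\ge1$ and $a,b\in\Ok(Z)$ with $|b|_{\sup}<1$. Then $|a|\le1$ on $\Gamma(Z)$, and hence on $Z$. Therefore $|h(x)|<1$ at every $x\in Z$ with $|\lambda(x)|<1$, as required.
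\end{proof}

Given $\kappa$, put $R_0=1$ and choose $R_j>e^{6\kappa}R_{j-1}^2$ for $j\ge1$.

\begin{proposition}\label{prop:moderate}
Let $X\subseteq\Delta_{R_d}^*$ be closed analytic of pure dimension $d$, with finite sections for Cantor measures $\mu_1,\dots,\mu_d$ of defect at most $\kappa$. Then $X\cap\Delta_1^*$ is moderate.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. For almost every $\ell_1,\dots,\ell_{d-1}$, in the iterated sense, the set $X\cap\{\ell_1=\dots=\ell_{d-1}=0\}$ has pure dimension one and has finite sections for $\mu_d$. There are at most $\#K$ such curves. So a very general $\lambda$ satisfies the conclusion of Proposition~\ref{prop:curve}, with $R'=R_{d-1}$, for all of them at once. It follows that for very general $\lambda$ the set
\[
X'=X\cap\Delta_{R_{d-1}}\cap\{\lambda=0\}
\]
has pure dimension $d-1$ and has finite sections for $\mu_1,\dots,\mu_{d-1}$. By induction $X'\cap\Delta_1^*$ is moderate. If $X\cap\Delta_1^*$ had an infinite sequence of disjoint full pieces, then by Lemma~\ref{lem:slice} so would $X'\cap\Delta_1^*$ for very general $\lambda$. This is a contradiction.
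\end{proof}

\begin{proposition}\label{prop:bishop}
A moderate set $X\subseteq\Delta_1^*$ extends to $\Delta_1$.
\end{proposition}
\begin{proof}
We may assume $d\ge1$. Choose $\rho$ such that, for all $\epsilon\le\rho$, the Zariski closure $W_\epsilon$ of $\red(X[\epsilon,\rho])$ has dimension at most $d-1$. There are countably many $W_\epsilon$, and $\widetilde L$ is uncountable. So there is a linear map $u:\A^n\to\A^{d-1}$ over $L^\circ$ whose reduction is finite on every $W_\epsilon$. Let $C_\epsilon$ be the annulus $\epsilon\le|t|\le\rho$. We claim that
\[
\pi=(u,t):X[\epsilon,\rho]\longrightarrow\Delta_1^{d-1}\times C_\epsilon
\]
is finite. The map $(z,t):X[\epsilon,\rho]\to\Delta_1^n\times C_\epsilon$ is a closed immersion, so its reduction is finite. That reduction factors through $W_\epsilon\times\widetilde C_\epsilon$, which is finite over $\A^{d-1}\times\widetilde C_\epsilon$. The claim follows from (A1).

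We now use the canonical defining functions of a finite cover, as in \cite[\S4]{Chi}. Let $B\to A$ be the map of affinoid algebras given by $\pi$. The ring $B$ is a normal domain of dimension $d$. The ring $A$ is reduced of pure dimension $d$, hence torsion-free over $B$. For variables $S$ and $w=(w_1,\dots,w_n)$ put
\[
\Phi(w,S)=\det\Big(S-\sum_iw_iz_i\ \Big|\ A\otimes_B\Frac B\Big)=\prod_\sigma\Big(S-\sum_iw_i\sigma(z_i)\Big)^{m_\sigma}.
\]
Here $m_\sigma\ge1$, and $\sigma$ runs over the $B$-algebra maps from $A$ to the integral closure $\overline B$ of $B$ in an algebraic closure of $\Frac B$. Since $B$ is normal, $\Phi\in B[w,S]$.

Given a point $y:B\to L$, extend it to $\overline y:\overline B\to L$. The points of $\pi^{-1}(y)$ are exactly the maps $\overline y\circ\sigma$. This holds because every quotient of $A$ by a minimal prime embeds in $\overline B$, and $\mathrm{Aut}(\overline B/B)$ is transitive on the primes above $y$. Hence
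\begin{equation}\label{eq:chow}
\Phi(y;w,S)=\prod_{x\in\pi^{-1}(y)}(S-w\cdot x)^{m_x}\qquad\text{with all }m_x\ge1.
\end{equation}
In particular, the coefficients of $\Phi$ are bounded by $1$.

The polynomials $\Phi$ are compatible as $\epsilon$ varies. Their coefficients therefore glue to bounded functions on $\Delta_1^{d-1}\times\{0<|t|\le\rho\}$. The Laurent series of such a function has no negative powers of $t$, so it extends across $t=0$. The coefficients of $\Phi(\pi(z);w,w\cdot z)$, viewed as a polynomial in $w$, are thus analytic functions of $z$ on $\Delta_1\cap\{|t|\le\rho\}$. By \eqref{eq:chow}, their common zeroes with $t\ne0$ are exactly the points of $X$ in that region. Gluing this zero set to $X[\rho,1]$ extends $X$.
\end{proof}

\subsection{Descent and proof of the extension criterion}

\begin{lemma}\label{lem:descent}
Let $U$ be $\Delta_1^*$ or some $\Delta_1[\epsilon,1]$, over $K$, and let $\G\subseteq\Ok_U^r$ be coherent. Every $f\in T_n(L)^r$ that restricts to a section of $\G_L$ is a $T_n(L)$-linear combination of elements of $T_n(K)^r$ that restrict to sections of $\G$.
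\end{lemma}
\begin{proof}
On each $U_\delta=\Delta_1[\delta,1]$ contained in $U$, write $f$ as a finite sum $\sum_ah_{\delta a}g_{\delta a}$, with $g_{\delta a}\in\G(U_\delta)$ and $h_{\delta a}$ a Laurent series over $L$. Let $L_0\subseteq L$ be the closed $K$-subspace spanned by the countably many coefficients of $f$ and of the $h_{\delta a}$. As a Banach space of countable type, $L_0$ is isomorphic to some $K^s$ or to the space of null sequences in $K$ \cite[\S2.7]{BGR}. Let $(e_j)$ be the corresponding basis and $\theta_j:L_0\to K$ the continuous coordinate functionals.

Applying $\theta_j$ coefficientwise gives $\theta_j(f)\in T_n(K)^r$ with $\theta_j(f)=\sum_a\theta_j(h_{\delta a})g_{\delta a}$ on $U_\delta$. So $\theta_j(f)$ restricts to a section of $\G$. The series $\sum_je_j\theta_j(f)$ converges to $f$, and all submodules of $T_n(L)^r$ are closed. The lemma follows.
\end{proof}

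\begin{corollary}\label{cor:descent}
Let a coherent subsheaf $\G\subseteq\Ok^r$ on $\Delta_1^*$, or a closed analytic subset $X\subseteq\Delta_1^*$, be defined over $K$. If it extends to $\Delta_1$ over $L$, then it extends over $K$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:descent}, the elements of $T_n(K)^r$ that restrict to sections of $\G$ generate $\G_L$. They generate $\G$ by faithful flatness.

The case of $X$ needs a separate argument, since base change may create nilpotents. Let $X'=V(f_1,\dots,f_s)$ extend $X_L$. We may assume that no component of $X'$ lies in $\{t=0\}$, and we choose $\epsilon$ so that every component meets $U=\Delta_1[\epsilon,1]$. After replacing the $f_a$ by powers, they lie in the base change of the ideal of $X\cap U$. By Lemma~\ref{lem:descent}, they lie in the ideal generated by certain $g_j\in T_n(K)$ that vanish on $X\cap U$. Each $g_j$ vanishes on a non-empty affinoid subdomain of every component of $X'$, hence on $X'$. So the $g_j$ cut out $X'$ over $L$, and they cut out an extension of $X$ over $K$.
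\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $R(d,\kappa)=R_d$. Apply Propositions~\ref{prop:moderate} and~\ref{prop:bishop} to $X_L$, and then Corollary~\ref{cor:descent}.
\end{proof}

\subsection{From analytic sets to coherent subsheaves}\label{sec:jets}

We encode a subsheaf by the differential conditions that its sections satisfy, in the spirit of the Noetherian operators of Ehrenpreis and Palamodov. For a ring $B$ put $P_k(B)=B[w_1,\dots,w_n]/(w)^{k+1}$. Let $U\subseteq\A_K^{n,\an}$ be an admissible open and $\G\subseteq\Ok_U^r$ a coherent subsheaf. For $x\in U(\Kb)$ let
\[
J_x^k\G\subseteq P_k(\Kb)^r
\]
be the $P_k(\Kb)$-submodule generated by the Taylor expansions $g(x+w)$ of the local sections $g$ of $\G$. Identify the dual of $P_k(K)^r$ with an affine space $\A^s$ using the monomial basis, and put
\[
N_k(\G)=\{(x,\phi):\phi(J_x^k\G)=0\}\subseteq U\times\A^{s,\an}.
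\]
This is a closed analytic subset. It is cut out by the equations $\phi(w^\alpha g(x+w))=0$, for $|\alpha|\le k$ and local generators $g$. Its formation commutes with extension of the ground field.

We need two uniformity theorems for finite modules over an affinoid algebra $A$.
\begin{enumerate}[label=(U\arabic*)]
\item For every finite module $Q$ there is $k$ with $\bigcap_\m\m^{k+1}Q=0$, where $\m$ runs over the maximal ideals of $A$.
\item For finite modules $G\subseteq F$ there is $l$ with $G\cap\m^{l+1}F\subseteq\m G$ for all maximal ideals $\m$.
\end{enumerate}
Eisenbud and Hochster \cite{EH} prove that $\bigcap_{\m\in\mathcal N}\m^eQ=0$ if $Q$ is $\mathfrak p$-coprimary and killed by $\mathfrak p^e$, and $\mathcal N$ is a set of maximal ideals, with intersection $\mathfrak p$, at which $A/\mathfrak p$ is regular. As $A$ is excellent and Jacobson, (U1) follows by primary decomposition. Statement (U2) is contained in the uniform Artin--Rees theorem of Duncan and O'Carroll \cite{DO} for maximal ideals of excellent rings.

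\begin{proposition}\label{prop:jets}
Let $\G\subseteq\Ok^r$ be coherent on $\Delta_1^*$. Suppose that for every $k$ the set $N_k=N_k(\G)\cap(\Delta_1^*\times\Delta_1^s)$ extends to $\Delta_1\times\Delta_1^s$. Then $\G$ extends to $\Delta_1$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:descent} we may work over $L$. Put $T=T_n(L)$ and consider the decreasing sequence of submodules
\[
G_k=\{f\in T^r: f\in\G_x+\m_x^{k+1}\Ok_x^r\ \text{ for all }x\in\Delta_1^*\}.
\]
Let $T'$ be the affinoid algebra of $U=\Delta_1[\epsilon,1]$. We first show that
\begin{equation}\label{eq:Gk}
G_kT'=\{f\in T'^r: f\in\G_x+\m_x^{k+1}\Ok_x^r\ \text{ for all }x\in U\}.
\end{equation}

Let $I\subseteq T\langle\phi\rangle$ be the ideal of all functions vanishing on $N_k$. Since $N_k$ extends, and affinoid subdomains of reduced affinoids are reduced, $IT'\langle\phi\rangle$ is the full ideal of $N_k$ over $U$. Each fibre of $N_k$ is the unit ball of a linear subspace. So the $\phi$-homogeneous parts of an element of $I$ lie in $I$, and the part of degree zero vanishes. The elements of degree one of $T\langle\phi\rangle$ form the module $P_k(T)^r$, and those in $I$ form the $P_k(T)$-submodule
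\[
H=\{p\in P_k(T)^r:p(x)\in J_x^k\G\ \text{ for all }x\in\Delta_1^*\}.
\]
Taking parts of degree one in $IT'\langle\phi\rangle$ shows that
\[
HP_k(T')=\{p\in P_k(T')^r:p(x)\in J_x^k\G\ \text{ for all }x\in U\}.
\]
Let $\tau:T\to P_k(T)$ be the Taylor homomorphism $f\mapsto f(z+w)$. Then $G_k$ is the kernel of $\tau:T^r\to P_k(T)^r/H$, and this map is $T$-linear when $T$ acts on the target through $\tau$. For that action $P_k(T)$ is free on the monomials $w^\alpha$, and likewise for $T'$. Hence $P_k(T)\otimes_{\tau,T}T'=P_k(T')$. As $T'$ is flat over $T$, the module $G_kT'$ is the kernel of $\tau:T'^r\to P_k(T')^r/HP_k(T')$. This is \eqref{eq:Gk}.

By \eqref{eq:Gk}, $\G_x\subseteq G_k\Ok_x$ for all $x\in\Delta_1^*$. Let $S_k$ be the set of points where this inclusion is strict. The sets $S_k$ decrease. By \eqref{eq:Gk} and (U1), applied to $T'^r/\G(U)$, their intersection is empty.

Given $k$, choose $l\ge k$ as in (U2) for $G_k\subseteq T^r$. We claim that
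\[
S_k=\Supp(G_k/G_l)\cap\Delta_1^*.
\]
The inclusion $\supseteq$ is clear. Conversely, suppose that $G_k\Ok_x=G_l\Ok_x$. Then $G_k\Ok_x\subseteq\G_x+\m_x^{l+1}\Ok_x^r$, so
\[
G_k\Ok_x=\G_x+(G_k\Ok_x\cap\m_x^{l+1}\Ok_x^r)\subseteq\G_x+\m_xG_k\Ok_x.
\]
By Nakayama's lemma $x\notin S_k$, which proves the claim.

The $S_k$ are therefore closed for the Noetherian topology that $\Spec T$ induces on $\Delta_1^*$. So the sequence is stationary and some $S_k$ is empty. For that $k$, the module $G_k$ extends $\G$.
\end{proof}

\section{Weakly tame structures}\label{sec:tame}

\subsection{Preliminaries}

A \emph{structure} is a first-order expansion of $(\Kb,+,\cdot,\Kb^\circ)$, and definable sets may use parameters. An analytic subset of an open part of $\A_K^{n,\an}$ is \emph{definable} if its set of $\Kb$-points is.

\begin{definition}
A structure is \emph{weakly tame} if every definable, $\mathrm{Aut}(\Kb/K)$-stable subset of $\Kb$ that meets each disk in a finite set is finite. It has \emph{uniform finiteness} if, in each definable family of sets, the finite members have bounded size.
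\end{definition}

The stable sets that meet each disk in a finite set are exactly the proper closed analytic subsets of $\A_K^{1,\an}$. So weak tameness is the definable Chow theorem for the affine line. Uniform finiteness implies weak tameness, as one sees by intersecting with disks.

\begin{example}\label{ex:structures}
A structure is weakly tame if every infinite definable subset of $\Kb$ contains a disk. This holds for the tame structures of \cite{Osw}, whether or not $K$ is second countable. For $C$-minimal structures, such as the subanalytic one \cite{LR}, and for Hensel minimal structures \cite{CHR}, it holds in all elementary extensions. These structures therefore have uniform finiteness, by compactness. In residue characteristic zero, the valued field stays Hensel minimal when one adds a predicate for every subset of the value group \cite[\S1.2]{CHR}. The resulting structure is weakly tame but not tame.
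\end{example}

\begin{definition}\label{def:jets}
Let $U\subseteq\A_K^{n,\an}$ be an admissible open. A coherent subsheaf $\G\subseteq\Ok_U^r$ is \emph{definable} if, for each $k$, the set $\{(x,p):x\in U(\Kb),\ p\in J_x^k\G\}$ is definable.
\end{definition}

\begin{remark}
No uniformity in $k$ is required. The condition holds if $U(\Kb)$ is a finite union of definable open sets on each of which the stalks of $\G$ are generated by finitely many definable analytic sections, which is the analogue of the requirement in \cite{BBT}. Indeed, the Taylor polynomial of order $k$ of a definable analytic function $g$ at $x$ is definable uniformly in $x$. It is the unique $p$ of degree at most $k$ with $g(x+w)-p(w)=O(\max_i|w_i|^{k+1})$ near $w=0$. In particular, algebraic subsheaves are definable.
\end{remark}

\subsection{Definable objects on a punctured polydisk}

\begin{lemma}\label{lem:pure}
Let $X\subseteq\Delta_R^*$ be a definable closed analytic subset.
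\begin{enumerate}[label=(\alph*),nosep]
\item The union $X^{(d)}$ of its irreducible components of dimension $d$ is definable.
\item If $X$ has dimension zero and the structure is weakly tame, then $X$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A $\Kb$-point of an analytic set is isolated for the valuation topology exactly when the local dimension there is zero. By prime avoidance, a system of parameters at a point can be chosen to consist of polynomials of degree one over $\Kb$. So $\dim_xX\le e$ if and only if $x$ is an isolated point of $X\cap\{\ell_1=\dots=\ell_e=0\}$ for some such polynomials $\ell_i$. This condition is first-order. The set $X^{(d)}(\Kb)$ is the closure in $X(\Kb)$ of $\{x:\dim_xX=d\}$, because the other components meet $X^{(d)}$ in a nowhere dense analytic subset.

(b) Each $X[\epsilon,R]$ is finite. So $\{1/t(x):x\in X(\Kb)\}$ is definable, stable under $\mathrm{Aut}(\Kb/K)$, and finite in each disk. It is therefore finite, and $X=X[\epsilon,R]$ for some $\epsilon$.
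\end{proof}

\begin{proposition}\label{prop:model}
Let the structure be weakly tame and let $R\ge1$. If $R=1$, assume also that $\widetilde K$ is uncountable or that the structure has uniform finiteness. Then for every definable closed analytic subset of $\Delta_R^*$, and every definable coherent subsheaf of $\Ok^r$ on $\Delta_R^*$, the restriction to $\Delta_1^*$ extends to $\Delta_1$.
\end{proposition}
\begin{proof}
If $\G$ is definable, so are the sets $N_k(\G)\cap(\Delta_R^*\times\Delta_R^s)$. By Proposition~\ref{prop:jets} it is therefore enough to treat closed analytic subsets $X$, for all $n$. By Lemma~\ref{lem:pure}(a) we may assume that $X$ has pure dimension $d$.

Suppose first that $R>1$. The map $z\mapsto(z_1^m,\dots,z_n^m,z_1,\dots,z_n)$ is a definable closed immersion $\Delta_R^n\to\Delta_{R^m}^{2n}$. It preserves the last coordinate, and the preimage of the unit polydisk is the unit polydisk. Since $R(d,\kappa)$ does not depend on $n$, we may replace $X$ by its image and assume that $R\ge R(d,\log|\varpi|^{-1})$. Take $\mu_1=\dots=\mu_d=\mu_{0,1}$. By Lemma~\ref{lem:cantor}, almost every section of $X$ by $d$ forms has dimension zero. Such a section is definable and defined over $K$, so it is finite by Lemma~\ref{lem:pure}(b). Theorem~\ref{thm:criterion} now applies.

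Suppose next that $R=1$. By Proposition~\ref{prop:bishop} and Corollary~\ref{cor:descent}, it suffices to show that $X_L$ is moderate. Otherwise it has infinitely many disjoint full pieces $Z_i=X_L[\epsilon_i,\rho_i]$ with $\rho_{i+1}<\epsilon_i$.

If $\widetilde K$ is uncountable, any countably many general conditions are satisfied by a form over $K^\circ$. Using Lemma~\ref{lem:slice}, choose $d$ such forms in turn, each cutting the previous section properly and keeping all the pieces full. The resulting section of $X$ has dimension zero and meets every $Z_i$. This contradicts Lemma~\ref{lem:pure}(b).

For any $K$, finitely many general conditions are satisfied by a form over $\Kb^\circ$. So for each $N$ the same procedure gives $d$ forms over $\Kb^\circ$ whose common zero set in $X[\epsilon_N,1]$ is finite and meets $Z_1,\dots,Z_N$. Being finite, this zero set consists of $\Kb$-points. These sets belong to one definable family, which contradicts uniform finiteness.
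\end{proof}

\section{The sharp definable Chow theorem}\label{sec:chow}

We use rigid GAGA for projective space: analytification is an equivalence between coherent sheaves on $\PP^n_K$ and on $\PP^{n,\an}_K$ \cite[\S6.3]{Bos}. The unit polydisks of the $n+1$ standard charts form an admissible covering of $\PP^{n,\an}_K$. One chart is $\A^n$. In each of the other $n$, which we call the \emph{charts at infinity}, we order the coordinates so that $t=0$ is the hyperplane at infinity. Lemma~\ref{lem:local} then gives the following.

\begin{lemma}\label{lem:gaga}
A closed analytic subset of $\A_K^{n,\an}$, or a coherent subsheaf of $\Ok^r$ on $\A_K^{n,\an}$, is algebraic if in each chart at infinity its restriction to $\Delta_1^*$ extends to $\Delta_1$.\qed
\end{lemma}

\subsection{Linear sections of transcendental sets}

\begin{theorem}\label{thm:sections}
Let $X\subseteq\A_K^{n,\an}$ be a closed analytic subset of pure dimension $d$ that is not algebraic. Among the $d$-tuples of polynomials of degree at most one over $K$, those for which $X\cap\{\ell_1=\dots=\ell_d=0\}$ is infinite and of dimension zero form a dense subset of $K^{(n+1)d}$.
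\end{theorem}
\begin{proof}
Suppose that some ball contains no such tuple. After scaling, the ball consists of tuples of forms. It then contains the product of the supports of some Cantor measures $\mu_1,\dots,\mu_d$, say of defect at most $\kappa$. Almost every section of $X$ has dimension zero by Lemma~\ref{lem:cantor}, and hence is finite.

Passing to a chart at infinity only permutes the coefficients of the equation of a hyperplane. This takes Cantor measures to Cantor measures of the same defect. So in each such chart Theorem~\ref{thm:criterion} applies to $X\cap\Delta_{R(d,\kappa)}^*$. By Lemma~\ref{lem:gaga}, $X$ is algebraic, a contradiction.
\end{proof}

\subsection{A definable Remmert--Stein theorem}

In this subsection we assume that the \emph{restricted analytic functions}, that is, the functions on $(\Kb^\circ)^n$ given by elements of $T_n(K)$, are definable. Let $M$ be a rigid space over $K$, let $Y\subseteq M$ be closed analytic, and let $\F$ be coherent on $M$. A \emph{chart} consists of an affinoid open $W\subseteq M$, a closed immersion $i:W\to\Delta_R$, and a surjection $\Ok^r\to i_*(\F|_W)$. A subset of $M\setminus Y$ is \emph{locally definable} if its image in every chart is definable. A coherent subsheaf of $\F|_{M\setminus Y}$ is \emph{locally definable} if in every chart its preimage in $\Ok^r$, on $\Delta_R\setminus i(Y\cap W)$, is definable.

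\begin{remark}
Although we shall not need it, one admissible covering by charts suffices to test these conditions. On the members of a finite rational covering, changes of coordinates and of generators are given by definable analytic functions. They act on jets by substitution and multiplication of Taylor polynomials.
\end{remark}

The space $M$ is \emph{without boundary} if it has an admissible covering by affinoids $W$, each relatively compact in an affinoid open $W'$. Relative compactness means that some closed immersion $(f_1,\dots,f_n):W'\to\Delta_1$ satisfies $|f_i|<1$ on $W$. Proper spaces, open polydisks and analytifications of varieties are examples.

\begin{theorem}\label{thm:RS}
Let the structure be weakly tame and contain the restricted analytic functions. Assume that $M$ is without boundary, or that $\widetilde K$ is uncountable, or that the structure has uniform finiteness. Then every locally definable closed analytic subset of $M\setminus Y$, and every locally definable coherent subsheaf of $\F|_{M\setminus Y}$, extends to $M$.
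\end{theorem}
\begin{proof}
Suppose that $M$ is without boundary, and let $W\subseteq W'$ and $f_i$ be as above. Put $R=|\varpi|^{-1}$. For large $m$, the functions $f_i^m/\varpi$ and $f_i$ together give a closed immersion $W'\to\Delta_R^{2n}$ that sends $W$ into the unit polydisk. In the other two cases, let $W=W'$ be any affinoid open, embedded in $\Delta_R$ with $R=1$.

Let $g_1,\dots,g_s$ be power-bounded equations for $Y\cap W'$. By Lemma~\ref{lem:local}, it suffices to extend the given object from $W\setminus V(g_j)$ to $W$, for each $j$. Add $g_j$ to the embedding as a last coordinate $t$, and choose generators of $\F|_{W'}$. In this chart we obtain a definable closed analytic subset of $\Delta_R^*$, or a definable coherent subsheaf of $\Ok^r$ on $\Delta_R^*$. By Proposition~\ref{prop:model}, its restriction to $\Delta_1^*$ extends to $\Delta_1$. The intersection of this extension with $W$, or its image in $\F|_W$, is the required extension.
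\end{proof}

\subsection{Proof of the sharp definable Chow theorem}

We return to an arbitrary structure, which need not contain the restricted analytic functions. Let $V$ be of finite type over $K$ and $\F$ coherent on $V$. Choose a finite affine open covering $V=\bigcup V_a$, closed immersions $i_a:V_a\to\A^{n_a}$, and surjections $\Ok^{r_a}\to i_{a*}(\F|_{V_a})$. A closed analytic subset of $V^\an$ is \emph{definable} if, for some such choice, its images in the $\A^{n_a,\an}$ are definable. A coherent subsheaf of $\F^\an$ is \emph{definable} if, for some such choice, its preimages in the $\Ok^{r_a}$ are definable.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item The structure is weakly tame.
\item For every scheme $V$ of finite type over $K$, every definable closed analytic subset of $V^\an$ is algebraic.
\item For every such $V$ and every coherent sheaf $\F$ on $V$, every definable coherent subsheaf of $\F^\an$ is the analytification of a coherent subsheaf of $\F$.
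\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Closed subsets and coherent subsheaves are determined by their analytifications, so algebraicity can be checked on the $V_a$. We may thus assume that $V=\A^n$ and $\F=\Ok^r$. A change of chart $z=\psi(z')$ is given by rational functions, and it acts on jets by $p(w)\mapsto p(\psi(x'+w)-\psi(x'))$. So it preserves the definability of subsets and of subsheaves. In each chart at infinity, apply Proposition~\ref{prop:model} with $R=|\varpi|^{-1}$. Lemma~\ref{lem:gaga} then gives (ii) and (iii).

If (i) fails, there is an infinite definable closed analytic subset $D=\{x_1,x_2,\dots\}$ of $\A_K^{1,\an}$ of dimension zero. It is not algebraic, so (ii) fails. The coherent ideal $\G=\prod_i\m_{x_i}^i$ is not algebraic either. The module $J_x^k\G$ is all of $P_k(\Kb)$ for $x\notin D(\Kb)$, and it is zero at all but finitely many points of $D(\Kb)$. So $\G$ is definable, and (iii) fails.
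\end{proof}

\begin{corollary}
Let the structure be weakly tame. Let $V$ and $V'$ be of finite type over $K$, with $V$ reduced and $V'$ separated. Then every analytic map $V^\an\to V'^{\,\an}$ with definable graph is algebraic.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the graph is $Z^\an$ for a reduced closed subscheme $Z\subseteq V\times V'$. The projection $Z\to V$ is an isomorphism, because its analytification is.
\end{proof}

\begin{remark}[Rational points do not suffice]
Definability has to be imposed on $\Kb$-points. Suppose that $P\in K[z]$ is irreducible of degree at least two, and let $V=\A^1\setminus\{P=0\}$. Since $K$ is closed in $\Kb$, the function $1/P$ is bounded on $K$. Let $E$ be a transcendental entire function. The graph of $E(1/P)$ is closed analytic in $(V\times\A^1)^\an$ and is not algebraic. Yet its $K$-points are definable in $K$ from a single restricted analytic function.
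\end{remark}

\begin{remark}[Abstract sheaves]
As over the complex numbers \cite{BBT}, part (iii) does not extend to all sheaves glued from definable data. Let $K=\Kb$ have residue characteristic zero, and take the last structure of Example~\ref{ex:structures}. Put $r_i=|\varpi|^{-i}$, $C_0=\{|z|\le r_1\}$, and $C_i=\{r_i\le|z|\le r_{i+1}\}$ for $i\ge1$. The unions of the even and of the odd $C_i$ form a definable admissible covering of the line. Glue the trivial line bundles on these two sets by the definable rule $f_i=zf_{i-1}$ on $|z|=r_i$.

A global section has the form $f_i=z^if$ with $f$ entire. If $f\ne0$, then by Weierstrass preparation $f_i$ has a finite fibre with at least $i$ points on $|z|=r_i$. By uniform finiteness no non-zero section is definable. Algebraic line bundles on $\A^1$ are trivial, so this bundle is not definably isomorphic to an algebraic one.
\end{remark}

\end{document}
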